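\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{que}{Question}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Cher}{Cher}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Diffusive lower bounds on transport in disordered Chern bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
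How fast must a wave packet spread in a disordered band with non-zero Chern number? For twisted bilayer graphene near a magic angle, and for random Landau Hamiltonians, the known lower bound on the time-averaged $p$-th moment is $T^{p/4-6}$. We raise it to $T^{p/2-1-\eps}$ for the massive chiral model and for Landau Hamiltonians with smooth covering disorder. The bound holds for all $T\ge1$ and in every window around one fixed energy. The transport exponent there is thus at least the diffusive value $1/2$, and every moment of order $p>2$ grows polynomially. We also show that the mean square displacement in the band grows at least like $\log T$, and that no energy in the band has a transport exponent in $(0,1/2)$.
\end{abstract}
\maketitle

\section{Introduction}

At a magic angle, the chiral model of twisted bilayer graphene (TBG) has flat bands at zero energy. A mass term splits them into two groups with opposite non-zero Chern numbers. Becker, Oltman and Vogel \cite[Theorem 11]{BOV} showed that weak disorder cannot localize such a band completely: at some energy, the $p$-th moment of position, averaged over times of order $T$, is at least of order $T^{p/4-6}$. This corresponds to a travelled distance $T^{1/4}$. In physics, the motion at the critical energy of a quantum Hall band is expected to be diffusive \cite{CD}.

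\begin{que}\label{q1}
Does a non-zero Chern number force transport over the diffusive distance $T^{1/2}$?
\end{que}

The bound $T^{p/4-6}$ grows only when $p>24$, which leads to a second question.

\begin{que}\label{q2}
Which moments are forced to grow? Is there a rate for the mean square displacement?
\end{que}

We address both in Subsection \ref{ss:results}.

The exponent $1/4$ originates with Germinet and Klein \cite{GK04}. They proved that a non-zero transport exponent in dimension $d$ is at least $1/(2d)$. Germinet, Klein and Schenker \cite{GKS} combined this with the jump of the Hall conductance and obtained $T^{p/4-6}$ for random Landau Hamiltonians. The same route is taken in \cite{BOV}, and recently by Panati, Rojas-Molina and Rossi \cite{PRR} for lattice Chern insulators, where it gives $T^{p/4-9-\eps}$ for bounded densities. We know of no better bound for these models. At the level of second moments, a jump of the Chern number forces a localization length to diverge \cite{BES,AG}, but this gives no rate in time.

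In \cite{GKS,BOV,PRR}, topology produces a delocalized energy, and the rate comes from a general theorem that ignores topology. Here the Chern number is used at a finite length and a finite time.

\subsection{The chiral Hamiltonian}
Let $\omega=e^{2\pi i/3}$ and $\Gamma=4\pi i\omega(\ZZ\oplus\omega\ZZ)$. On $L^2(\CC;\CC^4)$ consider
\[
H(m,\alpha)=\begin{pmatrix} m&D(\alpha)^*\\ D(\alpha)&-m\end{pmatrix},\qquad
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},
\]
where $m\ge0$, $D_{\bar z}=-i\partial_{\bar z}$, and $U$ is a real-analytic $\Gamma$-periodic tunnelling potential as in \cite{BOV}. We fix a \emph{generic magic angle} $\alpha_*$, that is, a simple or two-fold degenerate one \cite[Definition 3]{BOV}. We need only the following results of Becker, Humbert and Zworski (see \cite{BHZ22,BHZ23} and the references in \cite[\S1.3]{BOV}):
\begin{equation}\label{eq:input}
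\begin{gathered}
0\text{ is an isolated point of }\Spec H(0,\alpha_*),\\
\Cher(P_{\ker D(\alpha_*)})=-1,\qquad \Cher(P_{\ker D(\alpha_*)^*})=1 .
\end{gathered}
\end{equation}
Here $P_V$ is the orthogonal projection onto $V$ and $\Cher$ is the Chern number.

\subsection{The Anderson model}
We work with the disorder of \cite[Assumption 7]{BOV}.

\begin{assumption}[Disorder]\label{ass}
Let
\[
H_\lambda=H(m,\alpha)+\lambda\sum_{\gamma\in\Gamma}X_\gamma u_\gamma,\qquad u_\gamma=u(\bullet-\gamma-\xi_\gamma).
\]
The $X_\gamma$ are i.i.d.\ with a bounded density $g$ supported in $[-1,1]$. The $\xi_\gamma$ are i.i.d., independent of the $X_\gamma$, with values in a compact set $\mathcal D$. The Hermitian matrix function $u\in C_c^\infty$ satisfies one of the following for some $c>0$.
\begin{itemize}
\item Case 1: $u=\begin{pmatrix}Y&Z^*\\ Z&-Y\end{pmatrix}$, and $\sum_\gamma Y(z-\gamma-\xi_\gamma)\ge c$ for all $z\in\CC$ and $\xi\in\mathcal D^\Gamma$.
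\item Case 2: $u\ge0$, and $u(z-\xi)\ge c$ for all $z$ in a fixed disc and all $\xi\in\mathcal D$.
\end{itemize}
Finally $\lambda\neq0$, and $|\lambda|+|\alpha-\alpha_*|$ is small enough in terms of $m,\alpha_*,U,u,\mathcal D$.
\end{assumption}

The value $\lambda=0$ has to be excluded, since states in an exactly flat band do not move. A \emph{configuration} is any $(X,\xi)\in[-1,1]^\Gamma\times\mathcal D^\Gamma$. Let $r=\mathcal O(|\lambda|+|\alpha-\alpha_*|)$ be the supremum of $\|H_\lambda-H(m,\alpha_*)\|$ over all configurations. The broadened flat bands lie in
\[
J_\pm=[\pm m-r,\pm m+r].
\]

\subsection{Transport bounds}\label{ss:results}
Let $F$ be the fundamental cell of $\Gamma/3$, let $w_T(t)=T^{-1}e^{-t/T}$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. For $0\le\chi\in C_c^\infty(\RR)$, the moments and the local transport exponent are, as in \cite{GK04,BOV},
\begin{align*}
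\mathcal M(p,\chi,T)&=\int_0^\infty w_T(t)\,\EE\big\|\langle\bullet\rangle^{p/2}e^{-itH_\lambda}\chi(H_\lambda)\one_F\big\|_2^2\,dt,\\
\beta(E)&=\sup_{p>0}\ \inf_{I\ni E\text{ open}}\ \sup_{0\le\chi\in C_c^\infty(I)}\ \liminf_{T\to\infty}\frac{\log_+\mathcal M(p,\chi,T)}{p\log T}.
\end{align*}
Our main result answers Question \ref{q1} at the level of exponents.

\begin{theo}[Diffusive lower bound]\label{t:main}
Let Assumption \ref{ass} hold with $m>0$. There are energies $E_\pm\in J_\pm$ such that, for every $\chi$ equal to one near $E_+$ or near $E_-$, and all $p,\eps>0$,
\[
\mathcal M(p,\chi,T)\gtrsim_{p,\chi,\eps}T^{\frac p2-1-\eps}\qquad\text{for all }T\ge1 .
\]
In particular $\beta(E_\pm)\ge1/2$.
\end{theo}

All moments with $p>2$ therefore grow polynomially. The next theorem covers $p=2$.

\begin{theo}[Mean square displacement]\label{t:log}
Let Assumption \ref{ass} hold with $m>0$. If $\chi=1$ on $J_+$ or on $J_-$, then $\mathcal M(2,\chi,T)\gtrsim\log T$ for all $T\ge1$.
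\end{theo}

At the cost of one power of $T$, the bound of Theorem \ref{t:main} holds at every delocalized energy of the band.

\begin{theo}[Dichotomy]\label{t:dich}
Let Assumption \ref{ass} hold, either with $m>0$, or with $m=0$ and Case 2. Every $E\in J_\pm$ has one of the following properties.
\begin{enumerate}
\item There are $C>0$ and an open interval $I\ni E$ such that $\mathcal M(p,\chi,T)\lesssim_{p,\chi}(\log T)^{Cp}$ for all $\chi\in C_c^\infty(I)$, $p>0$ and $T\ge2$.
\item $\mathcal M(p,\chi,T)\gtrsim_{p,\chi,\eps}T^{\frac p2-2-\eps}$ for all $\chi$ equal to one near $E$, all $p,\eps>0$ and $T\ge1$.
\end{enumerate}
In particular $\beta(E)=0$ or $\beta(E)\ge1/2$.
\end{theo}

The proofs treat the Landau Hamiltonian at the same time.

\begin{theo}[Landau bands]\label{t:landau}
On $L^2(\RR^2)$ let
\[
H_\lambda=\big(-i\nabla-\tfrac b2(-x_2,x_1)\big)^2+\lambda\sum_{\gamma\in\ZZ^2}X_\gamma u(\bullet-\gamma),\qquad 0<|\lambda|<b,
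\]
with $X_\gamma$ as above, $0\le u\in C_c^\infty$ and $0<\sum_\gamma u(\bullet-\gamma)\le1$. Let $F$ be the unit square. For each $n\ge1$, the conclusions of Theorems \ref{t:main}--\ref{t:dich} hold with $J_\pm$ replaced by $(2n-1)b+[-|\lambda|,|\lambda|]$.
\end{theo}

\begin{rem}
For $m=0$ the band has total Chern number zero, and our argument does not produce a delocalized energy. In Case 2, Theorem \ref{t:dich} still improves $T^{p/4-6}$ to $T^{p/2-2-\eps}$ at every energy of the band where the former holds. We prove no upper bounds at delocalized energies. The value $1/2$ is the conjectured one, but we do not claim that the constant $-1$ in Theorem \ref{t:main} or the rate in Theorem \ref{t:log} is optimal.
\end{rem}

The central step is the deterministic Proposition \ref{p:crowd}. Suppose that, in a square of side $L$, much less than one state of a Chern band travels a distance $\ell\ll L$ by time $T$. Then many states of the square must crowd into one narrow energy window. When $L^2\ll T$, a multi-level Wegner estimate makes this unlikely. So about one state in $L^2\approx T$ travels almost $T^{1/2}$, which accounts for the exponent $p/2-1$.

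Several ingredients are adapted from earlier work. The local index is a Bott index on the sphere in the spirit of Hastings and Loring \cite{HL}. Time averaging was used to construct almost commuting operators in \cite{Ha}. The idea of starting a multi-scale analysis from slow transport is due to \cite{GK04}. Other sources are named where they are used.

\smallskip\noindent\textbf{Outline of the article.}
\begin{itemize}
\item Section \ref{s:band} collects properties of the band and reduces moments to tails.
\item Section \ref{s:wegner} proves the multi-level Wegner estimate.
\item Section \ref{s:loc} derives localization from slow transport and proves Theorem \ref{t:dich}.
\item Section \ref{s:deloc} treats Question \ref{q1} and proves Theorem \ref{t:main}.
\item Section \ref{s:msd} treats Question \ref{q2} and proves Theorem \ref{t:log}.
\item Appendix \ref{s:bott} establishes the properties of the local index.
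\end{itemize}

\section{Band projections and tails}\label{s:band}

From now on $H=H_\lambda$ and $G(\zeta)=(H-\zeta)^{-1}$. The reference operator $H_*$ is $H(m,\alpha_*)$ or the free Landau Hamiltonian, and $J$ is the band interval under consideration. Put
\[
P=\one_J(H),\qquad P_*=\one_J(H_*),\qquad P_E=P\one_{(-\infty,E]}(H),\qquad W=\sum_\gamma u_\gamma .
\]
We use a basis of $\Gamma$ as coordinates, so that $\Gamma=\ZZ^2$. We write $|x|$ for the maximum norm, $B_L(y)=\{|x-y|<L\}$ and $B_L=B_L(0)$. For $x\in\ZZ^2$, $\one_x$ is the indicator of the unit cell centred at $x$. Fix $R$ such that $u_\gamma$ is always supported in $B_R(\gamma)$. Constants may depend on the model, including $\lambda$, and on fixed exponents and cutoffs. They never depend on the configuration or on length and time scales. The law of $H$ is invariant under lattice translations (magnetic ones in the Landau case), which we call stationarity.

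\begin{lemm}\label{l:band}
After replacing $(u,X)$ by $(-u,-X)$ if necessary, there are $c_0,d_0\in(0,1]$ such that the following hold for all configurations.
\begin{enumerate}
\item For $0\le\tau\le1$, the operator $H_*+\tau(H-H_*)$ has no spectrum in $\{E:0<d(E,J)<d_0\}$.
\item $PWP\ge c_0P$ and $P\one_{F+\Gamma}P\ge c_0P$.
\item $\Cher(P_*)\ne0$, except for TBG with $m=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
In the Landau case, (1) and (2) follow directly from the hypotheses, and each Landau level has Chern number $\pm1$ \cite{BES}.

For TBG, $H_*^2=H(0,\alpha_*)^2+m^2$, so \eqref{eq:input} gives (1). If $m>0$, then $P_*$ is $P_{\ker D(\alpha_*)}\oplus0$ for $J_+$ and $0\oplus P_{\ker D(\alpha_*)^*}$ for $J_-$. This gives (3).

Let $\mathcal S$ be a $\Gamma$-periodic set with non-empty interior. The Bloch fibres $P_*(k)$ have finite rank and are norm continuous in $k$. Their ranges consist of real-analytic functions, so $\one_{\mathcal S}$ is positive definite on each range. Compactness in $k$ yields $P_*\one_{\mathcal S}P_*\ge cP_*$. This applies to $\mathcal S=F+\Gamma$, and it gives $P_*WP_*\ge cP_*$ in Case 2. In Case 1, the block form of $P_*$ gives $\pm P_*WP_*\ge cP_*$ for $J_\pm$. These inequalities pass to $P$ because $\|P-P_*\|=\mathcal O(r)$.
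\end{proof}

Beyond this lemma we use three standard facts, valid for both models and uniformly in the configuration. The proofs of Theorems \ref{t:main}--\ref{t:dich} will therefore also prove Theorem \ref{t:landau}.
\begin{itemize}
\item \emph{Combes--Thomas estimate} \cite{CT}. If $\zeta$ is bounded and stays away from $\Spec H$, then $\|e^{\varphi}G(\zeta)e^{-\varphi}\|\le C$ for real $\varphi$ with small first and second derivatives.
\item \emph{Elliptic regularity.} Since all $H^kP$ are bounded, $P$ maps $L^2$ boundedly into every Sobolev space, defined with magnetic derivatives in the Landau case. In particular $\|\one_xP\|_1\le C$. With the Combes--Thomas estimate and $\|A\|_2^2\le\|A\|_1\|A\|$, this gives
\begin{equation}\label{eq:decay}
\|\one_xP\one_y\|_2\le Ce^{-c|x-y|}.
\end{equation}
\item \emph{Interior estimate.} If $\zeta$ is bounded, $\phi\in C_c^\infty$, and $(H-\zeta)\psi=0$ on the $1$-neighbourhood $\mathcal N$ of the support of $\nabla\phi$, then
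\begin{equation}\label{eq:cacc}
\|[H,\phi]\psi\|\le C\big(\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_\infty\big)\|\psi\|_{L^2(\mathcal N)}.
\end{equation}
\end{itemize}

Let $J'=\{E:d(E,J)<d_0/2\}$. A \emph{cutoff} is a real $f\in C_c^\infty(\{d(\cdot,J)<d_0\})$, so that $f(H)=f(H)P$. Fix a cutoff $f_0$ equal to one on $J'$. The averaged mass beyond distance $\ell$ is
\[
\Pi_f(\ell,T)=\int_0^\infty w_T(t)\,\EE\sum_{|x|\ge\ell}\|\one_xe^{-itH}f(H)\one_0\|_2^2\,dt .
\]

\begin{defi}[Slow energies]
An energy $E\in J$ is \emph{$a$-slow} if there are a cutoff $f$ equal to one near $E$, a number $\delta\in(0,1/4)$, and arbitrarily large $T$ with
\begin{equation}\label{eq:slow}
\Pi_f(T^{1/2-\delta},T)\le T^{-a-\delta}.
\end{equation}
\end{defi}

\begin{lemm}\label{l:reduce}
For $f=\chi f_0$ we have
\begin{equation}\label{eq:reduce}
\int_0^\infty w_T(t)\,\EE\sum_x\langle x\rangle^p\|\one_xe^{-itH}f(H)\one_0\|_2^2\,dt\le C_p\,\mathcal M(p,\chi,T).
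\end{equation}
If $E\in J$ is not $a$-slow and $\chi=1$ near $E$, then $\mathcal M(p,\chi,T)\gtrsim T^{p/2-a-\eps}$ for all $p,\eps>0$ and $T\ge1$.
\end{lemm}

\begin{proof}
The operator $M=P\one_{F+\Gamma}P+1-P$ satisfies $M\ge c_0$. By \eqref{eq:decay}, conjugation with $e^{k\cdot x}$ changes it by $\mathcal O(|k|)$ for small $k\in\RR^2$. Hence $M^{-1}$ also decays exponentially off the diagonal, and $\|\one_{F+\gamma}PM^{-1}\one_0\|\le Ce^{-c|\gamma|}$. Since $P=P\one_{F+\Gamma}PM^{-1}$,
\[
e^{-itH}f(H)\one_0=\sum_\gamma P\big(e^{-itH}\chi(H)\one_{F+\gamma}\big)\big(\one_{F+\gamma}PM^{-1}\one_0\big).
\]
The operator $\langle x\rangle^{p/2}P\langle x\rangle^{-p/2}$ is bounded, and $\langle x\rangle\le2\langle\gamma\rangle\langle x-\gamma\rangle$. Minkowski's inequality and stationarity give \eqref{eq:reduce}.

In particular $\mathcal M\gtrsim\ell^p\Pi_f(\ell,T)$. If $E$ is not $a$-slow, then $\mathcal M\gtrsim T^{p/2-a-(p+1)\delta}$ for each $\delta\in(0,1/4)$ and all large $T$. For bounded $T$ we use $\mathcal M\ge\EE\|\chi(H)\one_F\|_2^2$. This constant is positive, since otherwise $\mathcal M$ would vanish identically.
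\end{proof}

\section{Local DOS and a multi-level Wegner estimate}\label{s:wegner}

Let $h_{E,\eta}(t)=\eta^2/((t-E)^2+\eta^2)$. The local density of states of the band and its smoothed version are
\[
\mu_L(I)=\tr\big(\one_{B_L}P\one_I(H)\big),\qquad N_L(E,\eta)=\int h_{E,\eta}\,d\mu_L .
\]

\begin{prop}[Multi-level Wegner estimate]\label{p:wegner}
For $\eps\in(0,1)$ there is $C$ such that, for all $E\in J'$, $0<\eta\le1$, $L\ge1$ and integers $k\ge1$,
\[
\EE N_L(E,\eta)\le CL^2\eta^{1-\eps},\qquad \PP\big(N_L(E,\eta)\ge Ck\eta^{-\eps}\big)\le(CL^2\eta^{1-\eps})^k .
\]
\end{prop}

We follow the decoupling scheme of Combes, Germinet and Klein \cite{CGK}, which rests on spectral averaging and interlacing for positive rank-one perturbations. Our $u_\gamma$ has infinite rank and, in Case 1, no sign. The next lemma replaces both tools. For the use of singular values and of weighted sums of translates in Wegner estimates, see \cite{CHN} and \cite{Ve} respectively.

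\begin{lemm}\label{l:site}
Fix all variables except $X_\gamma$, and let $\mathsf h(s)$ be the operator $Ph_{E,\eta}(H)$ at $X_\gamma=s$. Then, for $E,\eta,\eps$ as above,
\[
\int_{-1}^1|\tr(u_\gamma\mathsf h(s))|\,ds\le C\eta^{1-\eps},\qquad \sup_{|s|\le1}\|\mathsf h(s)-\mathsf h(0)\|_1\le C\eta^{-\eps}.
\]
\end{lemm}

We first deduce the proposition.

\begin{proof}[Proof of Prop. \ref{p:wegner}]
Let $a(x)=e^{-\kappa d(x,B_L)}$ with $\kappa>0$ small. By \eqref{eq:decay} and the Schur test, $\|a^{1/2}Pa^{-1/2}-P\|\le C\kappa$. For $\psi\in\ran P$ this gives $\|(1-P)a^{1/2}\psi\|\le C\kappa\|a^{1/2}\psi\|$, and so, by Lemma \ref{l:band}(2),
\[
\langle\psi,aW\psi\rangle\ge(c_0-C\kappa)\langle\psi,a\psi\rangle.
\]
Also $\sum_\gamma a(\gamma)u_\gamma-aW$ is pointwise bounded by $C\kappa a$. We can thus fix $\kappa$, independently of $L$, so that $P\sum_\gamma a(\gamma)u_\gamma P\ge\frac{c_0}2PaP$. With $\mathsf h=Ph_{E,\eta}(H)$ we obtain
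\[
N_L(E,\eta)\le N:=\tr(a\mathsf h)\le\frac2{c_0}\sum_\gamma a(\gamma)|\tr(u_\gamma\mathsf h)|,\qquad \sum_\gamma a(\gamma)\le CL^2 .
\]
As $g$ is bounded, Lemma \ref{l:site} gives the first claim.

Let $N^\gamma$ be $N$ evaluated at $X_\gamma=0$. By Lemma \ref{l:site}, $|N-N^\gamma|\le n_0:=C\eta^{-\eps}$, and we may assume $n_0\ge1$. Integrating first in $X_\gamma$, we find for $t\ge1$
\[
\PP(N\ge t)\le\EE(N\one_{N\ge t})\le C\sum_\gamma a(\gamma)\,\EE\big(|\tr(u_\gamma\mathsf h)|\one_{N^\gamma\ge t-n_0}\big)\le CL^2\eta^{1-\eps}\,\PP(N\ge t-2n_0).
\]
Start from $t=2kn_0$ and iterate $k$ times.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:site}]
By translation we take $\gamma=0$. Let $H$ belong to any configuration and put $H_s=H+\lambda su_0$. It suffices to prove both bounds for this family on $[-s_0,s_0]$ with a fixed $s_0>0$, since boundedly many such intervals cover $[-1,1]$.

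Let $z=E+i\eta$, and let $\mathcal C$ be the boundary of the complex $d_0/2$-neighbourhood of $J$. For small $s_0$ and complex $|s|\le5s_0$, a Neumann series shows that $(\zeta-H_s)^{-1}$ exists on $\mathcal C$ and obeys the Combes--Thomas estimate. Define
\[
P_s=\frac1{2\pi i}\oint_{\mathcal C}(\zeta-H_s)^{-1}d\zeta,\qquad K_s=(H_s-z-1)P_s,\qquad A_s=1+K_s .
\]
For real $s$ we have $A_s^{-1}=(H_s-z)^{-1}P_s+1-P_s$. Hence
\begin{equation}\label{eq:A}
\|A_s^{-1}\|\le\eta^{-1},\qquad \eta\Im A_s^{-1}=P_sh_{E,\eta}(H_s).
\end{equation}

We claim that the singular values $\sigma_j$ of $A_s-A_0$ satisfy $\sigma_j\le C_nj^{-n}$ for every $n$, uniformly in $|s|\le5s_0$. Let $v=e^{-c\langle x\rangle}$ with $c$ small, and write
\[
A_s-A_0=(P_sv)\,v^{-1}(K_s-K_0)+(P_s-P_0)v^{-1}\,(vP_0)K_0 .
\]
Both differences on the right are contour integrals of bounded multiples of $(\zeta-H_s)^{-1}u_0(\zeta-H_0)^{-1}$. So $v^{-1}(K_s-K_0)$ and $(P_s-P_0)v^{-1}$ are bounded. By elliptic regularity, $vP_s$ maps $L^2$ boundedly into the domain of every power of the harmonic oscillator. Its singular values therefore decay faster than any power, as do those of $P_sv=(vP_{\bar s})^*$. This proves the claim.

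For real $s$, \eqref{eq:A} and the resolvent identity bound the singular values of $\eta(A_s^{-1}-A_0^{-1})$ by $\min(2,\sigma_j/\eta)\le2(\sigma_j/\eta)^\eps$. Summing over $j$ gives the second estimate.

For the first, consider $\Delta(s)=\det(A_sA_0^{-1})$. It is holomorphic, $\Delta(0)=1$, and
\[
\log|\Delta(s)|\le\sum_j\log(1+\sigma_j/\eta)\le M:=C\eta^{-\eps}.
\]
By Jensen's formula, $\Delta$ has $\mathcal O(M)$ zeros $z_j$ in $|s|\le2s_0$. By Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti},
\[
\Big|\frac{\Delta'(s)}{\Delta(s)}-\sum_j\frac1{s-z_j}\Big|\le CM/s_0\qquad\text{for }|s|\le s_0.
\]
Since $\int_\RR|\Im(s-z_j)^{-1}|\,ds\le\pi$, it follows that $\int_{-s_0}^{s_0}|\Im(\Delta'/\Delta)|\,ds\le CM$.

Finally, let $s$ be real. Then $\Delta'/\Delta=\tr(A_s'A_s^{-1})$ and $A_s'=\lambda u_0P_s+(H_s-z-1)P_s'$. With respect to $P_s$, the operator $P_s'$ is off-diagonal and $A_s^{-1}$ is diagonal. Hence $\Delta'/\Delta=\lambda\tr(P_su_0P_sA_s^{-1})$, and \eqref{eq:A} gives
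\[
\tr\big(u_0P_sh_{E,\eta}(H_s)\big)=\frac\eta\lambda\Im\frac{\Delta'(s)}{\Delta(s)}.\qedhere
\]
\end{proof}

\section{Localization from slow transport}\label{s:loc}

\subsection{The multi-scale analysis}
We use a fixed-energy version of the multi-scale analysis of \cite{FS,DK,GK01}. It is phrased in terms of local solutions, so no boundary conditions are needed. For $L\in\mathbb N$ and $y\in\ZZ^2$, let $\rho_L(y,\zeta)\in[0,1]$ be the least constant such that
\[
\|\psi\|_{L^2(B_L(y))}\le\rho_L(y,\zeta)\|\psi\|_{L^2(B_{3L}(y))}
\]
for all square integrable solutions of $(H-\zeta)\psi=0$ in $B_{3L}(y)$. It depends only on the variables indexed by $B_{3L+R}(y)$. By interior compactness it is upper semicontinuous in them, hence measurable. Put $q_L(\zeta)=\PP(\rho_L(0,\zeta)>1/6)$.

\begin{lemm}\label{l:msa}
For $\theta\in(0,1/2)$ there is $\ell_0$ with the following property. If $\ell\ge\ell_0$, $\zeta\in J'+i(0,1]$ and $q_\ell(\zeta)\le\ell^{-7\theta}$, then
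\begin{equation}\label{eq:msa}
\EE\rho_L(0,\zeta)\le\exp(-L^{\theta/6})\qquad\text{for all }L\ge\ell^{1+\theta}.
\end{equation}
Moreover, for $|x|\ge10\ell^{1+\theta}$ and $\zeta'\in\{\zeta,\bar\zeta\}$,
\begin{equation}\label{eq:green}
\EE\|\one_xPG(\zeta')\one_0\|_2^2\le C(\Im\zeta)^{-2}\exp(-c|x|^{\theta/6}).
\end{equation}
\end{lemm}

\begin{proof}
Suppose first that $K=L/\ell\in[\ell^\theta,\ell^{3\theta}]$, and let $S=\lceil\ell^{\theta/2}\rceil$. Call $y\in2\ell\ZZ^2\cap B_{3L}$ bad if $\rho_\ell(y,\zeta)>1/6$. By independence, the probability that there are $S$ bad points at mutual distances at least $8\ell$ is at most $(CK^2q_\ell)^S\le2^{-S}$.

Assume that this does not happen. Then the norms $|y|$ of all bad points lie in $S-1$ intervals of length $16\ell$. So $[L,2L]$ contains an open interval of length $L/(2S)$ free of such norms. Let $r_0$ be its midpoint, and let $\psi$ be a solution in $B_{3L}$ of norm one. The square $B_{3\ell}(y)$ consists of nine squares $B_\ell(y')$ with $y'\in2\ell\ZZ^2$. If $|y|\le2L$ and $y$ is not bad, then
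\[
\|\psi\|_{L^2(B_\ell(y))}\le\tfrac12\max_{y'}\|\psi\|_{L^2(B_\ell(y'))}.
\]
Starting from any grid point with $\big||y|-r_0\big|\le3\ell$, we can iterate this $n=\lfloor K/(10S)\rfloor$ times. Choose $\phi$ equal to one on $B_{r_0}$, supported in $B_{r_0+1}$, with bounded derivatives. By \eqref{eq:cacc},
\[
\|(H-\zeta)\phi\psi\|\le CK2^{-n}\le\eta^2,\qquad \eta:=\exp(-c\ell^{\theta/2}).
\]
If $\rho_L(0,\zeta)>\eta$, we can choose $\psi$ with $\|\phi\psi\|>\eta$. The unit vector $\varphi=\phi\psi/\|\phi\psi\|$ is supported in $B_{3L}$ and satisfies $\|(H-E)\varphi\|\le\eta$ with $E=\Re\zeta$. At least $3/4$ of its spectral measure lies in $[E-2\eta,E+2\eta]$, and hence $N_{3L}(E,2\eta)\ge3/8$. By Proposition \ref{p:wegner}, this has probability at most $CL^2\eta^{1/2}$. Since $L\le\ell^{5/2}$,
\[
\EE\rho_L(0,\zeta)\le\eta+2^{-S}+CL^2\eta^{1/2}\le\exp(-L^{\theta/6}).
\]
In particular $q_L(\zeta)\le L^{-7\theta}$. For $L>\ell^{1+3\theta}$ we argue by induction on $L$, applying the same step at the scale $\lfloor L^{1/(1+\theta)}\rfloor\in[\ell^{1+\theta},L)$. This proves \eqref{eq:msa}.

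For $|x'|\ge5\ell^{1+\theta}$ and $L=\lfloor|x'|/4\rfloor$, every element of the range of $G(\zeta)\one_0$ is a solution in $B_{3L}(x')$. Thus $\|\one_{x'}G(\zeta)\one_0\|\le\rho_L(x',\zeta)/\Im\zeta$. Taking adjoints and exchanging $0$ and $x'$ treats $\bar\zeta$. Now insert $\sum_{x'}\one_{x'}$ between $P$ and $G$, and use \eqref{eq:decay}. Apply \eqref{eq:msa} when $|x'|\ge|x|/2$ and $\|G\|\le1/\Im\zeta$ otherwise. This gives \eqref{eq:green}.
\end{proof}

\subsection{The initial scale}
Fix a compact interval $I\subset J'$, a cutoff $f$ equal to one near $I$, and $\delta\in(0,1/4)$. Put $\ell=\lceil T^{1/2-\delta}\rceil$, $\theta=\delta/8$, and
\[
\mathcal G_T=\{E\in I:\ q_\ell(E+iy)\le\ell^{-7\theta}\text{ for all }0<y\le1\}.
\]

\begin{prop}\label{p:start}
The following hold for large $T$.
\begin{enumerate}
\item If \eqref{eq:slow} holds with $a=1$, then $I\setminus\mathcal G_T$ has outer measure at most $CT^{-\delta/2}$.
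\item If \eqref{eq:slow} holds with $a=2$, then $\mathcal G_T=I$.
\item If $E\in\mathcal G_T$ and $|x|\ge10\ell^{1+\theta}$, then $\EE\|\one_xP_E\one_0\|_2^2\le C\exp(-c|x|^{\theta/6})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E\in I$, $\zeta=E+iy$ and $z=E+i\max(y,1/T)$. Let $\mathcal A=B_{3\ell}\setminus B_{2\ell+1}$. Choose $0\le\phi\le1$ equal to one on $B_{2\ell+2}$, supported in $B_{3\ell-1}$, with first and second derivatives $\mathcal O(1/\ell)$. A solution of $(H-\zeta)\psi=0$ in $B_{3\ell}$ satisfies
\[
\phi\psi=G(z)\big([H,\phi]\psi+(\zeta-z)\phi\psi\big).
\]
By \eqref{eq:cacc},
\[
\rho_\ell(0,\zeta)\le C\ell^{-1}\|\one_{B_\ell}G(z)\one_{\mathcal A}\|+T^{-1}\|\one_{B_\ell}G(E+i/T)\|.
\]
The square of the last term is at most $N_\ell(E,1/T)+CT^{-2}$. By Proposition \ref{p:wegner} with $\eps=\delta$, its expectation is $\mathcal O(T^{-\delta})$. In the first term, $G(z)(1-f(H))$ is uniformly bounded, and $\ell^{-2}\le T^{-\delta}$. Set
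\[
\Phi(z)=\one_{B_\ell}G(z)f(H)\one_{\mathcal A}=i\int_0^\infty e^{itz}\one_{B_\ell}e^{-itH}f(H)\one_{\mathcal A}\,dt
\]
and $\mathfrak m(E)=\ell^{-2}\sup_{y\ge1/T}\EE\|\Phi(E+iy)\|_2^2$. Chebyshev's inequality gives $q_\ell(\zeta)\le C(\mathfrak m(E)+T^{-\delta})$. Since $\ell^{-7\theta}\ge T^{-7\delta/16}$,
\begin{equation}\label{eq:good}
\mathfrak m(E)\le T^{-\delta/2}\quad\Longrightarrow\quad E\in\mathcal G_T .
\end{equation}

By stationarity,
\[
\int_0^\infty w_T(t)\,\EE\|\one_{B_\ell}e^{-itH}f(H)\one_{\mathcal A}\|_2^2\,dt\le C\ell^2\Pi_f(\ell,T).
\]
The Cauchy--Schwarz inequality gives $\mathfrak m(E)\le CT^2\Pi_f(\ell,T)$, which proves (2). Plancherel's theorem gives
\[
\int_\RR\EE\|\Phi(E+\tfrac i{2T})\|_2^2\,dE\le CT\ell^2\Pi_f(\ell,T).
\]
Regard $\Phi$ as a function with values in the Hilbert space of random Hilbert--Schmidt operators. Above the line $\Im z=1/(2T)$ it is the Poisson integral of its values on that line. The Hardy--Littlewood maximal theorem yields $\int\mathfrak m\,dE\le CT\Pi_f(\ell,T)$. Now (1) follows from \eqref{eq:good} and Markov's inequality.

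For (3), take the positively oriented rectangle with sides on $\Re\zeta=\min J-d_0/2$, $\Re\zeta=E$ and $\Im\zeta=\pm1$. Remove the segment $E+i[-\eta,\eta]$ and call the rest $\mathcal C_\eta$. For $t\ne E$, the removed segment contributes $\pi^{-1}\arctan(\eta/(E-t))$ to the Cauchy integral of $(\zeta-t)^{-1}$. Therefore
\[
P_E=-\frac1{2\pi i}\int_{\mathcal C_\eta}PG(\zeta)\,d\zeta+Pk(H),\qquad |k|^2\le h_{E,\eta}\text{ on }J.
\]
By Proposition \ref{p:wegner}, $\EE\|Pk(H)\one_0\|_2^2\le C\eta^{1/2}$. We use \eqref{eq:green} on the side $\Re\zeta=E$, and the Combes--Thomas estimate with \eqref{eq:decay} on the other three sides. This gives
\[
\EE\|\one_xP_E\one_0\|_2^2\le C\eta^{-2}\exp(-c|x|^{\theta/6})+C\eta^{1/2}.
\]
Choose $\eta=\exp(-c|x|^{\theta/6}/4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dich}]
If $E$ is not $2$-slow, Lemma \ref{l:reduce} gives alternative (2). Otherwise apply Proposition \ref{p:start}(2) at one large time, with $E$ in the interior of $I$. Then \eqref{eq:green} holds for all $\zeta\in I+i(0,1]$ and all large $|x|$. Let $\chi$ be supported in $I$. The function $e^{-it\bullet}\chi$ has an almost analytic extension supported in $I+i[-1,1]$ whose $\bar\partial$-derivative is $\mathcal O(\langle t\rangle^2|\Im\zeta|)$. By the Helffer--Sj\"ostrand formula,
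\[
\EE\|\one_xe^{-itH}\chi(H)\one_0\|_2^2\le C\langle t\rangle^4\exp(-c|x|^{\theta/6}).
\]
The sum of the left side over $x$ is bounded uniformly in $t$. Splitting the $p$-th moment at $|x|=(C\log(2+t))^{6/\theta}$ bounds it by $C(\log(2+t))^{6p/\theta}$. Since finitely many cells cover $F$, averaging in $t$ gives alternative (1).
\end{proof}

\section{Dynamical delocalization}\label{s:deloc}

\subsection{A local index}
Fix a smooth map $\mathbf n:\RR^2\to\mathbb S^2$ of degree one that is constant outside $B_1$. With the Pauli matrices $\boldsymbol\sigma$ acting on an auxiliary factor $\CC^2$, set
\[
e_{L,y}(x)=\tfrac12\big(1+\mathbf n((x-y)/L)\cdot\boldsymbol\sigma\big),\qquad e_L=e_{L,0}.
\]
Multiplication by $e=e_{L,y}$ is a projection. Outside $B_L(y)$, $e$ equals a constant matrix $e_\infty$ of rank one. All other operators act trivially on the auxiliary factor. Let $\Theta=\one_{(1/2,\infty)}$. For an orthogonal projection $Q$ such that every $\one_xQ$ is Hilbert--Schmidt, define
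\[
\nu(Q,e)=\tr\big(\Theta(QeQ)-Qe_\infty\big).
\]
The following properties are proved in Appendix \ref{s:bott}.

\begin{lemm}\label{l:index}
\begin{enumerate}
\item $\nu(Q,e)$ is an integer, and $|\nu(Q,e)|\le2\|(1-Q)eQ\|_2^2$.
\item $\nu$ is constant along norm continuous paths $(Q,e)$ with $\|[Q,e]\|<1/2$.
\item If $Q_1Q_2=0$ and $\|[Q_i,e]\|\le1/10$, then $\nu(Q_1+Q_2,e)=\nu(Q_1,e)+\nu(Q_2,e)$.
\item If $\nu(Q,e)\ne0$, then some unit vector $\psi\in\ran Q$ has $\|\one_{B_L(y)}\psi\|^2\ge1-2\|[Q,e]\|^2$.
\item There is $L_0$ such that $|\nu(P,e_L)|=|\Cher(P_*)|$ for all $L\ge L_0$ and all configurations.
\end{enumerate}
\end{lemm}

We measure the long-range part of an operator $A$ near the origin by
\[
\mathcal E_{\ell,L}(A)=\sum_{\substack{|x-x'|\ge\ell\\ \min(|x|,|x'|)<10L}}\|\one_xA\one_{x'}\|_2^2 .
\]
If $A$ is a function of $H$, stationarity gives
\begin{equation}\label{eq:stat}
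\EE\,\mathcal E_{\ell,L}(A)\le CL^2\,\EE\sum_{|x|\ge\ell}\|\one_xA\one_0\|_2^2 .
\end{equation}

\begin{lemm}\label{l:comm}
Let $1\le\ell\le L/4$, $|y|\le6L$ and $e=e_{L,y}$. For every operator $Y$ with $\|Y\|\le1$,
\[
\|[A,e]Y\|_2\le C\|A\|\frac\ell L\|\one_{B_{10L}}Y\|_2+C\mathcal E_{\ell,L}(A)^{1/2}.
\]
In particular $\|[A,e]\|\le C\|A\|\ell/L+C\mathcal E_{\ell,L}(A)^{1/2}$.
\end{lemm}

\begin{proof}
Take $\vartheta\in C_c^\infty(B_2;[0,1])$ equal to one on $B_1$, and let
\[
A^\flat=\sum_{x,x'}\vartheta((x-x')/\ell)\one_xA\one_{x'}.
\]
Fourier inversion writes $A^\flat$ as an integral of unitary conjugates of $A$ against $\hat\vartheta$. Hence $\|A^\flat\|\le C\|A\|$. The operator $A^\flat$ has range at most $3\ell$, and $e$ varies by $\mathcal O(\ell/L)$ over that distance. A decomposition into squares of side $\ell$ gives $\|[A^\flat,e]\|\le C\|A\|\ell/L$.

Since $e-e_\infty$ is supported in $B_L(y)$, we also have $[A^\flat,e]=[A^\flat,e]\one_{B_{10L}}$ and $\|[A-A^\flat,e]\|_2^2\le C\mathcal E_{\ell,L}(A)$. This proves the first bound. The second follows by taking $Y$ of rank one.
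\end{proof}

\subsection{Slow transport forces crowding of levels}

\begin{prop}\label{p:crowd}
Let $f$ be a cutoff and $V_t=e^{-itH}f(H)$. There are $\kappa_0,c,C>0$ such that the following holds for all $\kappa\in(0,\kappa_0]$ and all configurations. Let $Q=P\one_{I_0}(H)$, where $I_0$ is an interval on which $f=1$. Let $1\le\ell\le\kappa L$ and $T,\eta>0$, and assume
\begin{gather}
\mathcal E_{\ell,L}(Q)+\int_0^\infty w_T(t)\,\mathcal E_{\ell,L}(V_t)\,dt\le\kappa^2,\label{eq:h1}\\
\mu_*:=\sup_{E}\mu_{10L}([E,E+\eta])\le\kappa^2T\eta.\label{eq:h2}
\end{gather}
If $\nu(Q,e_L)\ne0$, then:
\begin{enumerate}
\item $\mu_*\ge c(L/\ell)^2$.
\item With $y_1=0$ and $y_2=(6L,0)$, there are $E\in\RR$ and unit vectors $\psi_1,\psi_2\in\ran P$ such that $\|(H-E)\psi_i\|\le\eta$ and $\|\one_{B_L(y_i)}\psi_i\|^2\ge1-C\kappa^2$.
\end{enumerate}
\end{prop}

\begin{proof}
We cut $Q$ into narrow energy windows that almost commute with $e$.

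\emph{Step 1: choice of cuts.} By Fubini's theorem,
\[
\int_{j\eta}^{(j+1)\eta}N_{10L}(E,1/T)\,dE\le\mu_*\int_\RR h_{0,1/T}=\frac{\pi\mu_*}T .
\]
By \eqref{eq:h2}, for each $j\in\ZZ$ there is $E_j\in[j\eta,(j+1)\eta)$ with $N_{10L}(E_j,1/T)\le\pi\kappa^2$.

\emph{Step 2: time averaging.} Let $e=e_{L,y}$ with $|y|\le6L$, and put
\[
\bar e=\int_0^\infty w_T(t)\,e^{itH}\,e\,e^{-itH}\,dt .
\]
Since $e_\infty$ commutes with $H$, the operator $(P-P_E)\bar eP_E$ is the time average of the Hilbert--Schmidt operator $(P-P_E)(e-e_\infty)P_E$. On Hilbert--Schmidt operators, left and right multiplication by $H$ have a joint spectral resolution, with variables $s'$ and $s$. In it, the average is multiplication by $(1-iT(s'-s))^{-1}$. Here $s\le E<s'$, so the squared modulus of this factor is at most $h_{E,1/T}(s)$. Consequently
\begin{equation}\label{eq:cut}
\|(P-P_{E_j})\bar eP_{E_j}\|_2^2\le\|(e-e_\infty)Ph_{E_j,1/T}(H)^{1/2}\|_2^2\le2N_{10L}(E_j,1/T)\le2\pi\kappa^2 .
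\end{equation}

\emph{Step 3: removing the average.} Let $Q'=Q\one_{(E_i,E_j]}(H)$ with $i<j$, and let $Y=Q'Y$ with $\|Y\|\le1$. Then
\[
(1-Q')eY=(1-Q)[e,Q]Y+(Q-Q')(e-\bar e)Y+(Q-Q')\bar eQ'Y .
\]
Split $Q-Q'$ into its parts above $E_j$ and below $E_i$. By \eqref{eq:cut} and its adjoint, the last term has Hilbert--Schmidt norm $\mathcal O(\kappa)$. For the middle term, $f(H)Q=Q$ gives
\[
Q(\bar e-e)Y=\int_0^\infty w_T(t)\,Qe^{itH}[e,V_t]Y\,dt .
\]
Lemma \ref{l:comm} and \eqref{eq:h1} now yield
\begin{equation}\label{eq:key}
\|(1-Q')eY\|_2\le C\frac\ell L\|\one_{B_{10L}}Y\|_2+C\kappa .
\end{equation}
Taking $Y$ of rank one shows $\|[Q',e]\|=\|(1-Q')eQ'\|\le C\kappa$. The constant does not depend on $i$ or $j$.

\emph{Step 4: a window with non-zero index.} Only finitely many of the projections $Q_j=Q\one_{(E_j,E_{j+1}]}(H)$ are non-zero. Adding them one at a time, Step 3 and Lemma \ref{l:index}(3) give $\nu(Q,e_L)=\sum_j\nu(Q_j,e_L)$. Fix $j$ with $\nu(Q_j,e_L)\ne0$. Its window has length at most $2\eta$. By Lemma \ref{l:index}(1) and \eqref{eq:key} with $Y=Q'=Q_j$,
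\[
\tfrac12\le\|(1-Q_j)e_LQ_j\|_2^2\le C(\ell/L)^2\mu_*+C\kappa^2 .
\]
This proves (1). Moving $y$ from $y_1$ to $y_2$, Lemma \ref{l:index}(2) shows that $\nu(Q_j,e_{L,y_2})\neq0$ as well. Lemma \ref{l:index}(4) then gives (2), with $E$ the midpoint of the window.
\end{proof}

\subsection{The critical energy}
We now show that the index cannot change across an interval of slow transport. Slowness is known only at certain times, and these may differ from one interval to the next. Proposition \ref{p:start}(3) lets us carry the conclusion to all larger lengths, where different intervals can be compared.

\begin{prop}\label{p:nojump}
Let $I,f,\delta$ be as in Proposition \ref{p:start}, and let $T\to\infty$ through times satisfying \eqref{eq:slow} with $a=1$. Then, uniformly in $E,E'\in\mathcal G_T$,
\[
\PP\big(\nu(P_E,e_{L'})=\nu(P_{E'},e_{L'})\text{ for all }L'\ge T^{1/2}\big)\longrightarrow1 .
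\]
\end{prop}

\begin{proof}
Let $E<E'$ and $Q=P_{E'}-P_E$. Put
\[
\ell_1=T^{1/2-3\delta/4},\qquad L=T^{1/2-\delta/2},\qquad \eta=T^{-1+\delta/2}.
\]
Then $(L/\ell_1)^2=T\eta=T^{\delta/2}$ and $L^2\eta=T^{-\delta/2}$. For large $T$ we have $\ell_1\ge10\ell^{1+\theta}$. By \eqref{eq:stat}, \eqref{eq:slow} and Proposition \ref{p:start}(3),
\begin{gather}
\EE\int_0^\infty w_T(t)\,\mathcal E_{\ell_1,L}(V_t)\,dt\le CL^2T^{-1-\delta}\to0,\label{eq:e1}\\
\EE\sum_{j\ge0}\big(\mathcal E_{2^j\ell_1,2^{j+1}L}(P_E)+\mathcal E_{2^j\ell_1,2^{j+1}L}(P_{E'})\big)\to0 .\label{eq:e2}
\end{gather}
Next, $\mu_*\le2\max N_{10L}(E'',\eta)$, where $E''$ runs over the $\mathcal O(T)$ points of $\eta\ZZ\cap J'$. Proposition \ref{p:wegner}, with $\eps=\delta/4$ and a fixed $k>8/\delta$, gives
\begin{equation}\label{eq:e3}
\PP(\mu_*>CT^{\delta/4})\le CT(CT^{-\delta/4})^k\to0 .
\end{equation}

By \eqref{eq:e1}--\eqref{eq:e3}, with probability tending to one, \eqref{eq:h1} and \eqref{eq:h2} hold with $\kappa=\kappa_0$ and $\ell_1$ in place of $\ell$, while conclusion (1) of Proposition \ref{p:crowd} fails. Hence $\nu(Q,e_L)=0$.

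For $L'\in[2^jL,2^{j+1}L]$, apply Lemma \ref{l:comm} with range $2^j\ell_1$. By \eqref{eq:e2}, with probability tending to one,
\[
\|[P_E,e_{L'}]\|,\ \|[P_{E'},e_{L'}]\|\le1/20\qquad\text{for all }L'\ge L.
\]
On the intersection of these events, Lemma \ref{l:index}(2) gives $\nu(Q,e_{L'})=0$ for all $L'\ge L$. Lemma \ref{l:index}(3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:reduce} it suffices to find an energy in $J$ that is not $1$-slow. Suppose there is none. By compactness, $J$ is covered by the interiors of compact intervals $I_1,\dots,I_n\subset J'$, each with its own $f_j$ and $\delta_j$, such that $f_j=1$ near $I_j$ and \eqref{eq:slow} holds with $a=1$ at arbitrarily large times. Take a minimal cover, ordered from left to right. Consecutive interiors then overlap, $I_1$ extends to the left of $J$, and $I_n$ extends to its right.

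For each $j$ choose one such time $T_j$, and let $\mathcal G^j\subset I_j$ be the associated set $\mathcal G_{T_j}$. We take the $T_j$ so large that each probability in Proposition \ref{p:nojump} exceeds $1-1/(2n)$, and that Proposition \ref{p:start}(1) allows us to pick
\[
E_0\in\mathcal G^1,\qquad E_j\in\mathcal G^j\cap\mathcal G^{j+1}\ \ (0<j<n),\qquad E_n\in\mathcal G^n,
\]
with $E_0<\min J$ and $E_n>\max J$. These energies are not random. With probability at least $1/2$,
\[
\nu(P_{E_0},e_L)=\nu(P_{E_1},e_L)=\dots=\nu(P_{E_n},e_L)\qquad\text{for all large }L .
\]
Since $P_{E_0}=0$ and $P_{E_n}=P$, this gives $\nu(P,e_L)=0$ for large $L$. That contradicts Lemma \ref{l:index}(5) and Lemma \ref{l:band}(3).
\end{proof}

\section{Mean square displacement}\label{s:msd}

For $p=2$ we need $\Pi_f(\ell,T)\gtrsim\ell^{-2}$ with no loss, so we cannot afford the factor $\eta^{-\eps}$ in Proposition \ref{p:wegner}. We use conclusion (2) of Proposition \ref{p:crowd} together with a decorrelation estimate. The reduction to two random variables through a Jacobian follows Klopp \cite{Kl}. The determinant kernel in the proof is borrowed from multiparameter spectral theory \cite{At}.

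\begin{lemm}\label{l:decor}
There is $\kappa_1>0$ such that the following holds for large $L$ and $0<\eta\le1$. The probability that there are $E\in\RR$ and unit vectors $\psi_1,\psi_2\in\ran P$ with
\[
\|(H-E)\psi_i\|<2\eta,\qquad\|\one_{B_L(y_i)}\psi_i\|^2>1-\kappa_1\qquad(i=1,2)
\]
is at most $CL^{18}\eta$.
\end{lemm}

\begin{proof}[Proof of Theorem \ref{t:log}]
Let $f=\chi f_0$, $I_0=J$ and $Q=P$. Fix $\kappa\le\kappa_0$ so that $C\kappa^2<\kappa_1$ in Proposition \ref{p:crowd}(2). Let $\ell_*\le\ell\le T^{1/21}$, where $\ell_*$ is a large constant, and put $L=\ell/\kappa$.

By \eqref{eq:decay}, $\mu_{10L}(\RR)\le C_1L^2$ and $\mathcal E_{\ell,L}(P)\le\kappa^2/2$. So \eqref{eq:h2} holds with $\eta=C_1L^2/(\kappa^2T)$. Also $\nu(P,e_L)\ne0$ by Lemma \ref{l:index}(5).

Suppose $\Pi_f(\ell,T)\le c_1\ell^{-2}$ with $c_1>0$ small. By \eqref{eq:stat} and Markov's inequality, \eqref{eq:h1} holds with probability at least $1/2$. Proposition \ref{p:crowd}(2) and Lemma \ref{l:decor} then give
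\[
1/2\le CL^{18}\eta\le C\ell^{20}/T\le CT^{-1/21},
\]
which is false for large $T$. Hence $\Pi_f(\ell,T)>c_1\ell^{-2}$ throughout this range of $\ell$. By \eqref{eq:reduce},
\[
\mathcal M(2,\chi,T)\gtrsim\sum_{\ell_*\le\ell\le T^{1/21}}\ell\,\Pi_f(\ell,T)\gtrsim\log T
\]
for large $T$. Bounded $T$ are handled as in Lemma \ref{l:reduce}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:decor}]
The events below are open, because $P$ and $HP$ are strongly continuous in the configuration. Let $W_j=\sum_{\gamma\in B_{2L}(y_j)}u_\gamma$. It equals $W$ on $B_L(y_j)$ and vanishes on the other square. By Lemma \ref{l:band}(2), the matrix $(\langle\psi_i,W_j\psi_i\rangle)_{i,j}$ has diagonal entries at least $c_0-C\kappa_1$ and off-diagonal entries $\mathcal O(\kappa_1)$. For small $\kappa_1$, its determinant exceeds $c_0^2/2$. By linearity in the columns, there are sites $\gamma_j\in B_{2L}(y_j)$, necessarily distinct, such that
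\begin{equation}\label{eq:jac}
\det\big(\langle\psi_i,u_{\gamma_j}\psi_i\rangle\big)_{i,j}>cL^{-4},\qquad\|(H-E)\psi_i\|<3\eta .
\end{equation}
Here we have moved $E$ to a point of $\eta\ZZ$ within $3\eta$ of $J$. There are $\mathcal O(L^4/\eta)$ choices of $(\gamma_1,\gamma_2,E)$. Fix one, and fix all variables except $s=(X_{\gamma_1},X_{\gamma_2})$. Let $\mathcal S\subset[-1,1]^2$ be the set of $s$ for which \eqref{eq:jac} holds for some unit vectors $\psi_i(s)\in\ran P$. It suffices to show $|\mathcal S|\le CL^{14}\eta^2$.

For $s,s'\in\mathcal S$ let $a_{ij}(s,s')=\langle\psi_i(s),u_{\gamma_j}\psi_i(s')\rangle$ and $K(s,s')=\det(a_{ij}(s,s'))$. By self-adjointness,
\[
\lambda\sum_ja_{ij}(s,s')(s_j-s_j')=\langle\psi_i(s),(H(s)-H(s'))\psi_i(s')\rangle=\mathcal O(\eta).
\]
The bounded matrix $(a_{ij})$ therefore has a singular value $\mathcal O(\eta/|s-s'|)$. Thus
\[
K(s,s)>cL^{-4},\qquad |K(s,s')|\le C\eta/|s-s'| .
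\]
Let $n=\lceil L\rceil$. By elliptic regularity, the restrictions of all $\psi_i(s)$ to $B_R(\gamma_j)$ lie within $Cn^{-7}$ of a fixed subspace of dimension $n$. Projecting onto these subspaces replaces each $a_{ij}$ by a kernel of rank at most $n$. It replaces $K$ by a kernel $\tilde K=K+\mathcal O(n^{-7})$ of rank at most $2n^2$.

Suppose that $\mathcal S$ contains $2n^2+1$ points at mutual distances at least $C_2L^6\eta$. The matrix of $\tilde K$ on these points has diagonal entries at least $cL^{-4}-CL^{-7}$. In each row, the moduli of the other entries sum to at most $CL^{-4}/C_2+CL^{-5}$. For large $C_2$ and $L$ the matrix is strictly diagonally dominant, hence invertible. This contradicts the rank bound. So $\mathcal S$ is covered by $2n^2$ squares of side $2C_2L^6\eta$, and $|\mathcal S|\le CL^{14}\eta^2$.
\end{proof}

\appendix
\section{Bott indices \& Chern numbers}\label{s:bott}

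We use the following result of Avron, Seiler and Simon \cite{ASS}. If $p,q$ are orthogonal projections and $p-q$ is trace class, then the eigenvalues of $p-q$ in $(-1,1)\setminus\{0\}$ occur in pairs $\pm t$ of equal multiplicity. Hence
\begin{equation}\label{eq:ass}
\tr(p-q)=\dim\ker(p-q-1)-\dim\ker(p-q+1).
\end{equation}
By the same symmetry, this integer is constant along norm continuous paths of such pairs. We also use the real-space formula for the Chern number \cite{BES}. In lattice coordinates, and up to the choice of orientation, it reads
\begin{equation}\label{eq:chern}
\Cher(P_*)=-2\pi i\tr\big(\one_0P_*[[P_*,x_1],[P_*,x_2]]\one_0\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:index}]
Put $S=QeQ$, so that $0\le S\le1$. The matrix $e-e_\infty$ is traceless and compactly supported. So $S-Qe_\infty$ is trace class with trace zero. Moreover
\begin{equation}\label{eq:S}
S-S^2=Qe(1-Q)eQ,\qquad\|S-S^2\|=\|[Q,e]\|^2,\qquad|\Theta(S)-S|\le2(S-S^2).
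\end{equation}

(1) Since $(1-Q)eQ=(1-Q)(e-e_\infty)Q$ is Hilbert--Schmidt, $\Theta(S)-S$ is trace class and $\nu(Q,e)=\tr(\Theta(S)-S)$. Now use \eqref{eq:ass} and \eqref{eq:S}.

(2) By \eqref{eq:S}, $1/2\notin\Spec S$ along the path. So $\Theta(S)$ is norm continuous.

(3) Let $Q=Q_1+Q_2$ and $S_1=Q_1eQ_1+Q_2eQ_2$. The spectrum of $S_1$ is within $1/50$ of $\{0,1\}$, and $\|S-S_1\|\le1/10$. Every operator on the segment from $S$ to $S_1$ is a trace class perturbation of $Qe_\infty$, lies between $0$ and $1$, and does not have $1/2$ in its spectrum. Hence $\nu(Q,e)=\tr(\Theta(S_1)-Qe_\infty)=\nu(Q_1,e)+\nu(Q_2,e)$.

(4) By \eqref{eq:ass}, there is a unit vector $\Psi$ with $(\Theta(S)-Qe_\infty)\Psi=\pm\Psi$. It satisfies $Q\Psi=\Psi$ and lies in the kernel or the range of $e_\infty$. So $\Psi=\psi\otimes v$ with unit vectors $\psi\in\ran Q$ and $v\in\CC^2$. Then
\[
\|\one_{B_L(y)}\psi\|^2\ge|\langle\Psi,(e-e_\infty)\Psi\rangle|\ge1-\|\Theta(S)-S\|\ge1-2\|[Q,e]\|^2 .
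\]

(5) The band projections of $H_*+\tau(H-H_*)$ are norm continuous in $\tau$ and satisfy \eqref{eq:decay} uniformly. Their commutators with $e=e_L$ have norm $\mathcal O(1/L)$. By (2), it suffices to treat $Q=P_*$.

On $[0,1]$ we have $\Theta(t)-t=(2t-1)(t-t^2)+\mathcal O((t-t^2)^2)$. By \eqref{eq:decay}, $\|[Q,e]\|_2=\mathcal O(1)$, so $\tr\big((S-S^2)^2\big)=\mathcal O(L^{-2})$. Let $n_a$ be the components of $\mathbf n(\bullet/L)$. Using $S-S^2=-Q[Q,e]^2$ and $\tr(\sigma_a\sigma_b\sigma_c)=2i\epsilon_{abc}$, we get
\begin{align*}
\nu(Q,e)&=-\tr\big((2e-1)Q[Q,e]^2\big)+\mathcal O(L^{-2})\\
&=-\frac i2\sum_{a,b,c}\epsilon_{abc}\tr\big(n_aQ[Q,n_b][Q,n_c]\big)+\mathcal O(L^{-2}).
\end{align*}
We evaluate the last trace cell by cell. By \eqref{eq:decay}, the cells with $|x|>2L$ contribute $\mathcal O(e^{-cL})$ in total. For $|x|\le2L$, Taylor expansion at $x$, \eqref{eq:decay} and periodicity show that the cell at $x$ contributes
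\[
\sum_{j,k}(n_a\,\partial_jn_b\,\partial_kn_c)(x)\,\tr\big(\one_0Q[Q,x_j][Q,x_k]\one_0\big)+\mathcal O(L^{-3}).
\]
Summing over $x$ and $a,b,c$ produces a Riemann sum for $\int\mathbf n\cdot(\partial_1\mathbf n\times\partial_2\mathbf n)=4\pi$. Thus $\nu(P_*,e_L)$ equals the right side of \eqref{eq:chern} up to $\mathcal O(1/L)$. Both are integers, so they agree for large $L$.
\end{proof}

\begin{thebibliography}{BHZ23}
\bibitem[AG98]{AG} M. Aizenman and G. M. Graf, \emph{Localization bounds for an electron gas}, J. Phys. A 31 (1998).
\bibitem[At72]{At} F. V. Atkinson, \emph{Multiparameter Eigenvalue Problems}, Vol. I, Academic Press (1972).
\bibitem[ASS94]{ASS} J. Avron, R. Seiler and B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. 120 (1994).
\bibitem[BHZ22]{BHZ22} S. Becker, T. Humbert and M. Zworski, \emph{Fine structure of flat bands in a chiral model of magic angles}, arXiv:2208.01628.
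\bibitem[BHZ23]{BHZ23} S. Becker, T. Humbert and M. Zworski, \emph{Degenerate flat bands in twisted bilayer graphene}, arXiv:2306.02909.
\bibitem[BOV23]{BOV} S. Becker, I. Oltman and M. Vogel, \emph{Magic angle (in)stability and mobility edges in disordered Chern insulators}, arXiv:2309.02701.
\bibitem[BES94]{BES} J. Bellissard, A. van Elst and H. Schulz-Baldes, \emph{The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. 35 (1994).
\bibitem[CD88]{CD} J. T. Chalker and G. J. Daniell, \emph{Scaling, diffusion, and the integer quantized Hall effect}, Phys. Rev. Lett. 61 (1988).
\bibitem[CGK09]{CGK} J.-M. Combes, F. Germinet and A. Klein, \emph{Generalized eigenvalue-counting estimates for the Anderson model}, J. Stat. Phys. 135 (2009), arXiv:0804.3202.
\bibitem[CHN01]{CHN} J.-M. Combes, P. D. Hislop and S. Nakamura, \emph{The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators}, Commun. Math. Phys. 218 (2001).
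\bibitem[CT73]{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. 34 (1973).
\bibitem[DK89]{DK} H. von Dreifus and A. Klein, \emph{A new proof of localization in the Anderson tight binding model}, Commun. Math. Phys. 124 (1989).
\bibitem[FS83]{FS} J. Fr\"ohlich and T. Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Commun. Math. Phys. 88 (1983).
\bibitem[GK01]{GK01} F. Germinet and A. Klein, \emph{Bootstrap multiscale analysis and localization in random media}, Commun. Math. Phys. 222 (2001).
\bibitem[GK04]{GK04} F. Germinet and A. Klein, \emph{A characterization of the Anderson metal-insulator transport transition}, Duke Math. J. 124 (2004).
\bibitem[GKS07]{GKS} F. Germinet, A. Klein and J. Schenker, \emph{Dynamical delocalization in random Landau Hamiltonians}, Ann. of Math. 166 (2007).
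\bibitem[Ha09]{Ha} M. B. Hastings, \emph{Making almost commuting matrices commute}, Commun. Math. Phys. 291 (2009).
\bibitem[HL10]{HL} M. B. Hastings and T. A. Loring, \emph{Almost commuting matrices, localized Wannier functions, and the quantum Hall effect}, J. Math. Phys. 51 (2010).
\bibitem[Kl11]{Kl} F. Klopp, \emph{Decorrelation estimates for the eigenlevels of the discrete Anderson model in the localized regime}, Commun. Math. Phys. 303 (2011).
\bibitem[PRR26]{PRR} G. Panati, C. Rojas-Molina and V. Rossi, \emph{Dynamical delocalization in disordered 2D Chern insulators}, arXiv:2604.27194.
\bibitem[Ti86]{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press (1986).
\bibitem[Ve08]{Ve} I. Veseli\'c, \emph{Wegner estimates for sign-changing single site potentials}, arXiv:0806.0482.
\end{thebibliography}
\end{document}
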